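\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\mathbf e}
\newcommand{\E}{\mathrm E}
\newcommand{\tE}{\widetilde{\mathrm E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\crad}{cr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title{Intrinsic volumes of intersections of balls under uniform contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kneser--Poulsen conjecture, uniform contraction, intrinsic volumes,
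ball-polyhedra, Gaussian interpolation}
\subjclass[2020]{52A20, 52A39, 60E15}

\begin{document}
\begin{abstract}
A contraction of $N$ points in $\R^d$ is uniform if no distance after the
contraction exceeds any distance before it. Bezdek and Nasz\'odi showed that,
for $N\ge(1+\sqrt2)^d$, such a contraction decreases no intrinsic volume of the
intersection of the unit balls around the points. We obtain two results.

First, the exponential condition can be replaced by the polynomial condition
$N\ge d^C$, where $C$ is an absolute constant.

Second, uniformity cannot be omitted. For $d\ge3$, a continuous contraction of
four points strictly decreases the intrinsic volumes $V_1,\dots,V_{d-2}$ of the
intersection. This answers a question of Bezdek and Nasz\'odi and disproves a
conjecture of Bezdek.
\end{abstract}
\maketitle

\section{Introduction}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and
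inner product, $o$ for the origin, and $[N]$ for $\{1,\dots,N\}$. The closed
ball with center $x$ and radius $r$ in $\R^d$ is $\B[x,r]$, and $B:=\B[o,1]$.
For a configuration $\x=(x_1,\dots,x_N)$, let $\crad(\x)$ be its circumradius,
$\B[\x,r]:=\bigcap_i\B[x_i,r]$ and $\B[\x]:=\B[\x,1]$. The $k$-th intrinsic
volume is $V_k$, with $V_k(\emptyset)=0$. A configuration $\q$ is a
\emph{contraction} of $\p$ if $|q_i-q_j|\le|p_i-p_j|$ for all $i,j$. The
contraction is \emph{continuous} if it is realized by a motion in $\R^d$ during
which no distance increases.

The intersection form of the Kneser--Poulsen conjecture, due to Gromov and to
Klee and Wagon, predicts that $V_d(\B[\p])\le V_d(\B[\q])$ for every
contraction. It is known for continuous contractions \cite{Cs}, in the plane
\cite{BC}, and, after \cite{BC,WP}, for $N\le d+5$ \cite{ABPR}; see \cite{BLN}
for a survey. Alexander \cite{Al} conjectured the same inequality for the
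perimeter in the plane. Bezdek and Nasz\'odi \cite{BN} asked about a common
generalization.

\begin{Problem}\label{prob}
Does every contraction $\q$ of a configuration $\p$ in $\R^d$ satisfy
\begin{equation}\label{eq:main}
V_k(\B[\p])\le V_k(\B[\q])
\end{equation}
for all $k\in[d]$?
\end{Problem}

\subsection{Uniform contractions}

Following \cite{BN}, we call $\q$ a \emph{uniform contraction of $\p$ with
separating value $\lambda>0$} if
\[
|q_i-q_j|\le\lambda\le|p_i-p_j|\qquad\text{whenever } i\ne j.
\]
The main theorem of \cite{BN} is that \eqref{eq:main} holds for uniform
contractions if $N\ge(1+\sqrt2)^d$. Bezdek lowered this threshold to
$(1+\sqrt{2d/(d+1)})^d$ in all dimensions \cite{Be26}, and further in high
dimensions \cite{Be18,Be20}. All these bounds are exponential in $d$. Very
recently, Arman, Bondarenko, Prymak and Radchenko \cite{ABPR} removed the
condition on $N$ for $k=d$, leaving the other intrinsic volumes aside. Our first
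result gives a polynomial threshold for all of them.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d\ge2$ and
$N\ge d^C$, and let $\q$ be a uniform contraction, with any separating value, of
a configuration $\p$ of $N$ points in $\R^d$. Then \eqref{eq:main} holds for
every $k\in[d]$.
\end{Theorem}

The constant that the proof yields is very large, so the improvement concerns
high dimensions. Whether any condition on $N$ is needed for $k<d$ remains open.

The argument of \cite{BN} compares both intersections with a ball, by way of a
packing estimate. With polynomially many points, both $\p$ and $\q$ can have all
distances close to $\lambda$, and a finer comparison is required. We approximate
$V_k$ by a Gaussian integral that makes sense in every dimension. We then
compare both configurations with the regular simplex with $N$ vertices, which is
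also the intermediate configuration in \cite{ABPR}. This simplex does not fit
into $\R^d$, and the resulting gain exceeds the error of the approximation.

\subsection{Arbitrary contractions}

Problem~\ref{prob} is listed as open in \cite{BLN}, and an affirmative answer
for $k=1$ in all dimensions is Conjecture~4 of \cite{Be26}. Our second result
shows that the answer is negative.

\begin{Theorem}\label{thm:counter}
For every $d\ge3$ there are a configuration $\p$ of four points in $\R^d$ and a
continuous contraction $\q$ of $\p$ such that $V_k(\B[\p])>V_k(\B[\q])$ for all
$1\le k\le d-2$.
\end{Theorem}

Repeating points gives examples for every $N\ge4$, so Theorem~\ref{thm:main}
fails without uniformity. The example says nothing about surface area and
volume, and thus does not affect the conjectures of Alexander and of Kneser and
Poulsen.

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and
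Section~\ref{sec:counter} that of Theorem~\ref{thm:counter}. Standard facts on
mixed volumes are taken from \cite{Sch}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

After rescaling, it suffices to prove the next statement.

\begin{Theorem}\label{thm:tech}
There are absolute constants $d_0,C_0$ such that the following holds for
$d\ge d_0$ and $d^{C_0}\le N\le3^d$. If $\q$ is a uniform contraction of a
configuration $\p$ of $N$ points in $\R^d$ with separating value $\sqrt2$, then
$V_k(\B[\p,r])\le V_k(\B[\q,r])$ for all $r>0$ and $k\in[d]$.
\end{Theorem}

Indeed, take $C\ge C_0$ with $2^C\ge3^{d_0}$. Every case of
Theorem~\ref{thm:main} outside Theorem~\ref{thm:tech} then has $N\ge3^d$, and is
covered by the theorem of \cite{BN} quoted above.

Throughout this section, $\p$ and $\q$ are as in Theorem~\ref{thm:tech}, $d$ is
sufficiently large, and $C_0\ge2\cdot10^5$. The letters $c,C$ denote positive
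absolute constants that may change from line to line and \emph{do not depend on
$C_0$}. Put
\[
L:=\sqrt{2\log N},\qquad n:=\lceil N^{0.03}\rceil,\qquad
\ell_0:=\Big\lfloor\frac{\log N}{400\log d}\Big\rfloor,\qquad
\eps:=\frac1{10}\sqrt{\frac{\ell_0}{d}}.
\]
Note that $500\le\ell_0\le d$. We will show that a counterexample satisfies
$\eps\le C/\sqrt d$, which is impossible if $C_0$ is large.

\subsection{Some elementary estimates}

Let $\Delta\subset\R^N$ be the set of probability vectors. For $\mu\in\Delta$
set $x_\mu:=\sum_i\mu_ix_i$ and
$\var_\mu(\x):=\sum_{i<j}\mu_i\mu_j|x_i-x_j|^2$. We write $\var_I$ when $\mu$ is
uniform on $I\subset[N]$. For every point $y$,
\begin{equation}\label{eq:var}
\sum_i\mu_i|y-x_i|^2=|y-x_\mu|^2+\var_\mu(\x),\quad\text{so}\quad
\B[\x,r]\subset\B\Big[x_\mu,\sqrt{r^2-\var_\mu(\x)}\Big]
\end{equation}
when $r\ge\crad(\x)$. We have $\crad(\x)^2=\max_\mu\var_\mu(\x)$, and uniformity
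gives
\begin{equation}\label{eq:unif}
\var_\mu(\q)\le1-|\mu|^2\le\var_\mu(\p).
\end{equation}

\begin{Lemma}\label{lem:par}
Let $\crad(\x)<r$ and $\delta\ge0$. Then $y\in\B[\x,r]+\delta B$ if and only if
\[
\sum_i\mu_i|y-x_i|^2\le r^2+\delta^2+2\delta\sqrt{r^2-\var_\mu(\x)}
\qquad\text{for all }\mu\in\Delta.
\]
\end{Lemma}
\begin{proof}
By \eqref{eq:var}, the condition reads
$|y-x_\mu|\le\delta+\sqrt{r^2-\var_\mu(\x)}$, and it is necessary. Conversely,
suppose that the point $y'$ of $\B[\x,r]$ nearest to $y$ has $|y-y'|>\delta$. By
the Lagrange multiplier rule, $y-y'$ is a positive multiple of $y'-x_\mu$ for
some $\mu$ supported on $\{i:|y'-x_i|=r\}$. Then
$|y-x_\mu|=|y-y'|+\sqrt{r^2-\var_\mu(\x)}$, and the condition fails.
\end{proof}

The dimension restricts $\p$ through the following crude form of the
Kabatiansky--Levenshtein bound \cite{KL}. The moment argument is in the spirit
of \cite{LL}.

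\begin{Lemma}\label{lem:code}
If $\ell\in[d]$ and $|I|\ge d^{4\ell}$, then
$\var_I(\p)\ge1+\frac1{10}\sqrt{\ell/d}$. In particular, $\var_I(\p)\ge1+\eps$
whenever $|I|\ge N^{0.01}$.
\end{Lemma}
\begin{proof}
Let $s=\frac15\sqrt{\ell/d}$, and suppose that $m\ge1$ points of $\p$ lie in a
ball of radius $\sqrt{1+s}$. Lift them to the hemisphere over this ball and
rescale. We get unit vectors $u_1,\dots,u_m\in\R^{d+1}$ with
$\langle u_i,u_j\rangle\le s$ for $i\ne j$. Every power of
$\langle u_i,u_j\rangle$ has a non-negative average over $(i,j)\in[m]^2$. By
Welch's bound \cite{We}, the average of the $2\ell$-th power is at least $1/D$,
where $D=\binom{d+\ell}{\ell}\le(6d/\ell)^\ell\le(2s)^{-2\ell}$. Hence
\[
\frac{3s}D\le\frac1{m^2}\sum_{i,j}(\langle u_i,u_j\rangle+s)^{2\ell+1}
\le\frac{2s}D+\frac{1.2^{2\ell+1}}m .
\]
Thus $m\le1.2(9d)^\ell/s\le sd^{4\ell}/3$. Applying this to the ball around the
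centroid of $(p_i)_{i\in I}$, we obtain $\var_I(\p)\ge(1+s)(1-s/3)\ge1+s/2$.
\end{proof}

Let $g$ be a standard Gaussian vector in the space containing $\x$, and $\xi$ an
independent one in $\R^N$. The Gaussian width
$w(\x):=\E\max_i\langle g,x_i\rangle$ satisfies the standard bounds
\begin{equation}\label{eq:width}
\diam(\x)/\sqrt{2\pi}\le w(\x)\le L\crad(\x).
\end{equation}
Let $T_m(z)$ be the average of the $m$ largest coordinates of $z\in\R^N$. It is
an $m^{-1/2}$-Lipschitz function. Splitting $[N]$ into $m$ blocks and using the
asymptotics of the expected maximum in each block, we get
\begin{equation}\label{eq:top}
\E T_m(\xi)\ge\sqrt{2\log(N/m)}-\frac{C\log L}L\quad(m\le\sqrt N);
\qquad\text{so}\quad\E T_n(\xi)\ge0.98L.
\end{equation}

\subsection{From an intrinsic volume to a parallel volume}

For a convex body $K$ put $W_j(K):=V_j(K)/V_j(B)$ and $v_j(K):=W_j(K)^{1/j}$. By
the Alexandrov--Fenchel inequality, the sequence $1=W_0,W_1,\dots,W_d$ is
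log-concave, and therefore $v_1\ge\dots\ge v_d$. For an intersection of balls,
this log-concavity has a partial reverse, which leads to the next lemma.

\begin{Lemma}\label{lem:extract}
Let $K=\B[\x,r]$ with $R:=\crad(\x)<r$, and let $K'$ be a convex body with
$V_k(K')\le V_k(K)$. Then there is $\delta\ge0$ such that
\[
\log\frac{V_d(K'+\delta B)}{V_d(K+\delta B)}
\le\frac R{r-R}\cdot\frac{v_k(K')}{v_k(K')+\delta}.
\]
\end{Lemma}
\begin{proof}
For $k=d$ take $\delta=0$. Let $k<d$, assume $r=1$, and put $\gamma=R/(1-R)$. By
\cite[Proposition~2.5]{BN}, $K+K^*=B$ for a compact convex set $K^*$. Expanding
mixed volumes,
\[
W_j(K)=\sum_{i\ge j}\binom{d-j}{i-j}m_i,\qquad
m_i:=\frac{V(K[i],K^*[d-i])}{V_d(B)}\ge0.
\]
Let $\rho_j=W_j(K)/W_{j-1}(K)$. Then $(d-j)(1-\rho_{j+1})$ is the mean of $d-i$
with respect to the weights $\binom{d-j}{i-j}m_i$. Passing from $j-1$ to $j$
multiplies the weights by an increasing function of $i$, so this mean does not
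increase. That is, $(d-j+1)(\rho_j-\rho_{j+1})\le1-\rho_{j+1}$. Also
$\rho_{j+1}\ge1-R$, because $K$ contains a ball of radius $1-R$. Hence
$\log(\rho_j/\rho_{j+1})\le\gamma/(d-j)$ for $1\le j<d$. The second difference
of $m\log m$ at $m\ge1$ is at least $1/m$, so the sequence
$\log W_j(K)+\gamma(d-j)\log(d-j)$ is convex.

Let $J$ be binomial with parameters $d$ and $k/d$. Jensen's inequality and
$\log t\le t-1$ give
\begin{equation}\label{eq:binom}
\log W_k(K)-\E\log W_J(K)\le\gamma\,\E\Big[(d-J)\log\frac{d-J}{d-k}\Big]
\le\frac{\gamma\Var J}{d-k}=\frac{\gamma k}d .
\end{equation}
Put $\rho=W_k(K')/W_{k-1}(K')\le v_k(K')$, and define $\delta$ by
$\rho/(\rho+\delta)=k/d$. For any convex body $M$, Steiner's formula reads
\[
V_d(M+\delta B)=V_d(B)(\rho+\delta)^d\,\E\big[W_J(M)\rho^{-J}\big].
\]
For $M=K'$ the expectation is at most $W_k(K')\rho^{-k}$, by log-concavity. For
$M=K$ it is at least $e^{-\gamma k/d}W_k(K)\rho^{-k}$, by Jensen's inequality
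and \eqref{eq:binom}. The lemma follows.
\end{proof}

\subsection{From a volume to a Gaussian integral}

Let $\varphi$ be a convex Lipschitz function on a Euclidean space. The
\emph{tilt by $\varphi$} is the distribution with density proportional to
$e^{-|y|^2/2-\varphi(y)}$. If $Y$ has this distribution, then the following hold
for locally Lipschitz $F$ such that $F$ and $\nabla F$ grow at most
polynomially.
\begin{enumerate}[(G1)]
\item $\E[(Y_i+\partial_i\varphi(Y))F(Y)]=\E\,\partial_iF(Y)$. In particular,
$\E Y=-\E\nabla\varphi(Y)$.
\item $\E F(Y-\E Y)\le\E F(g)$ if $F$ is convex.
\item $\Var F(Y)\le\E|\nabla F(Y)|^2$.
\item $|\E F(Y)-\E F(g)|\le\Lip(F)\Lip(\varphi)$.
\end{enumerate}
Here (G1) is integration by parts, (G2) is Harg\'e's inequality \cite{Ha}, and
(G3) is the Brascamp--Lieb inequality \cite{BL}. For (G4), tilt by $t\varphi$
with $0\le t\le1$. The derivative of $\E F$ in $t$ is minus the covariance of
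$F$ and $\varphi$, which is bounded by (G3).

Call $\Phi:\R^N\to\R$ \emph{admissible} if it is convex, invariant under
permutations, non-decreasing in each variable, and satisfies
\[
\Phi(0)\le0,\qquad\Phi(z+t\mathbf 1)=\Phi(z)+t,\qquad
\Phi(z\vee z')+\Phi(z\wedge z')\le\Phi(z)+\Phi(z').
\]
Here $\mathbf 1=(1,\dots,1)$, and $\vee,\wedge$ are the coordinatewise maximum
and minimum. Almost everywhere we then have $\nabla\Phi(z)\in\Delta$ and
$\Phi(z)\le\langle\nabla\Phi(z),z\rangle$. Our examples have the form
\begin{equation}\label{eq:phif}
\Phi(z)=\min_{\tau\in\R}\Big(\tau+\sum_if(z_i-\tau)\Big),
\end{equation}
with $f$ convex, non-decreasing and $f(0)=0$. The last condition
(submodularity) holds for them because $f(z_i-\tau)$ is submodular in
$(z,\tau)$, and minimizing over a variable preserves this property \cite{To}.
For instance, $f(t)=t_+/m$ gives $T_m$.

For a configuration $\x$ in a space of any dimension, define
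\[
z^{\x}(y):=\big(\tfrac12|x_i|^2-\langle y,x_i\rangle\big)_{i\in[N]},\qquad
\Psi_\Phi(\x):=-\log\E\,e^{-\Phi(z^{\x}(g))}.
\]
For $\x$ in $\R^d$ and $b\in\R$, let
\[
D_\Phi(\x,b):=\big\{y\in\R^d:\tfrac12|y|^2+\Phi(z^{\x}(y))\le\tfrac d2+b\big\}.
\]
This set has about the volume of $\sqrt dB$ when $b=\Psi_\Phi(\x)$. We prove
this by Stein's method \cite{St}.

\begin{Lemma}\label{lem:radial}
Let $\Phi$ be admissible, $w(\x)\le\Xi\le d^{0.95}$ and $|\theta|\le\Xi$. Then
\[
\bigg|\log\frac{V_d\big(D_\Phi(\x,\Psi_\Phi(\x)+\theta)\big)}{V_d(\sqrt dB)}
-\theta\bigg|\le C\Big(\frac\Xi{\sqrt d}+\frac{\Xi^2\log d}d\Big).
\]
\end{Lemma}
\begin{proof}
Denote the ratio of volumes by $\mathcal V$. Put
$\varphi(y)=\Phi(z^{\x}(y))-\Psi_\Phi(\x)-\theta$ and
$F(y)=|y|^2/2+\varphi(y)$. The set in question is $\{F\le d/2\}$, and
$\int e^{-F}=(2\pi)^{d/2}e^\theta$. Let $Y$ follow the tilt by $\varphi$. As $F$
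is a function of the distances $|y-x_i|$, we may translate $\x$ so that
$\E Y=o$. Since $-\nabla\varphi\in\conv\x$, (G1) gives $o\in\conv\x$.

Write $\|y\|=\max_i|\langle y,x_i\rangle|$. Then
$|\varphi(y)-\varphi(y')|\le\|y-y'\|$, and $\E\|Y\|\le\E\|g\|\le2\Xi$ by (G2).
Jensen's inequality, applied to $\E e^{\varphi(Y)}=e^{-\theta}$ and to
$\E e^{-\varphi(g)}=e^\theta$, gives
$\varphi(o)\le-\theta\le\varphi(o)+2\Xi$. Thus $|\varphi(o)|\le3\Xi$, and
\[
\zeta(y):=\langle y,\nabla F(y)\rangle-2F(y)
=\langle y,\nabla\varphi(y)\rangle-2\varphi(y)
\]
satisfies $\E|\zeta(Y)|\le12\Xi$. Consider the continuous function
\[
U(t)=\begin{cases}
\frac12\int_1^\infty x^{d/2-1}e^{-tx}\,dx,&t\ge d/2,\\[2pt]
\frac12\Gamma(d/2)(d/2)^{-d/2}-\frac12\int_0^1x^{d/2-1}e^{-tx}\,dx,&t\le d/2.
\end{cases}
\]
For $t\ne d/2$, direct computation and Stirling's formula give
\begin{gather*}
d\,U(t)+2tU'(t)=\frac{(2\pi)^{d/2}}{V_d(\sqrt dB)}1_{\{t<d/2\}}-e^{-t},\\
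|U'(t)|\le\frac{e^{-t}}2\int_0^\infty x^{d/2}e^{-d(x-1)/2}\,dx
\le\frac{Ce^{-t}}{\sqrt d}.
\end{gather*}
The divergence of $U(F(y))y$ is $d\,U(F)+(2F+\zeta)U'(F)$, and its integral is
zero. Therefore
\[
|\mathcal Ve^{-\theta}-1|\le C\,\E|\zeta(Y)|/\sqrt d\le C\Xi/\sqrt d.
\]
This proves the upper bound on $\mathcal V$, and also the lower bound if
$\Xi\le c\sqrt d$.

Let $\Xi>c\sqrt d$. By (G1) and (G3), $|\E|Y|^2-d|\le2\Xi$ and
$\Var|Y|^2\le Cd\le C\Xi^2$. So, with probability at least $1/2$, each of
$\big||Y|^2-d\big|$, $\|Y\|$ and $|F(Y)-d/2|$ is at most $C\Xi$. Hence there are
$|s|\le C\Xi$ and a set $A$ of such points, of probability at least $c/\Xi$, on
which $s-1\le F-d/2\le s$. As $(2\pi e)^{d/2}\ge V_d(\sqrt dB)$, we have
$V_d(A)\ge(c/\Xi)e^{\theta+s}V_d(\sqrt dB)$. For $y\in A$ and $|h|\le1$,
\[
F(e^{-h}y)\le F(y)-hd+C(h^2d+|h|\Xi).
\]
Taking $h=s/d+C'\Xi^2/d^2$ with a large absolute constant $C'$, we get
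$e^{-h}A\subset\{F\le d/2\}$. Thus
$\log\mathcal V\ge\theta-C\log d-C'\Xi^2/d$, which suffices since
$\Xi>c\sqrt d$.
\end{proof}

\subsection{A Gaussian comparison with a gain}

Let $\e=(e_1,\dots,e_N)$ be the standard basis of $\R^N$, a regular simplex of
edge length $\sqrt2$. Part (a) below is a Slepian-type inequality, proved by the
usual interpolation (cf.\ \cite{Ka}). A closely related computation, for the
Wills functional, is due to Mourtada \cite[Theorem~4.1]{Mo}. Part (b) is the
main step of our proof.

\begin{Proposition}\label{prop:gain}
Let $\Phi$ be admissible and $\sigma>0$.
\begin{enumerate}[(a)]
\item $\Psi_\Phi(\sigma\q)\le\Psi_\Phi(\sigma\e)$.
\item If $\sigma\le N^{0.01}$, $\Phi\ge T_n-\sigma$, $w(\p)\le2L$ and
$\sigma(\crad(\p)^2-1)\le5L$, then
\[
\Psi_\Phi(\sigma\p)\ge\Psi_\Phi(\sigma\e)+c\eps(\sigma^2+\sigma L).
\]
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\x$ be $\p$ or $\q$, and let $H=e^{-\Phi}$. For $0\le t\le1$ put
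\[
u=\sigma\sqrt t,\qquad s=\sigma\sqrt{1-t},\qquad
Z=z^{u\x}(g)+s\xi+\tfrac{s^2}2\mathbf 1,\qquad\psi(t)=-\log\E H(Z).
\]
Then $\psi(0)=\Psi_\Phi(\sigma\e)$ and $\psi(1)=\Psi_\Phi(\sigma\x)$. For
$0<t<1$ define
\[
G(z)=\E H(z+s\xi),\qquad\omega_{ij}(z)=\partial_i\partial_jG(z)/G(z)
\quad(i\ne j).
\]
Being a decreasing convex function of a non-decreasing submodular function, $H$
is supermodular. So $\partial_i\partial_jH$ is a non-negative measure for
$i\ne j$, and $\omega_{ij}\ge0$.

Let $\tE$ refer to the tilt of $(g,\xi)$ by $\Phi(z^{u\x}(g)+s\xi)$; under $\tE$
we write $z=z^{u\x}(g)$. If $\Sigma$ is the covariance matrix of $Z$, then
$\E Z_i=\Sigma_{ii}/2$, and hence
\[
\frac d{dt}\E H(Z)=\frac12\sum_{i,j}\dot\Sigma_{ij}\,\E\,\partial_i\partial_jH(Z)
+\frac12\sum_i\dot\Sigma_{ii}\,\E\,\partial_iH(Z),
\]
with derivatives in the sense of distributions. Since
$\sum_j\partial_jH=-H$, this becomes
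\begin{equation}\label{eq:deriv}
\psi'(t)=\frac{\sigma^2}4\,\tE\sum_{i\ne j}\big(|x_i-x_j|^2-2\big)\omega_{ij}(z).
\end{equation}
Part (a) follows. From now on $\x=\p$, so all terms in \eqref{eq:deriv} are
non-negative. Put $\Omega=1+L/s$. It suffices to show that, for each
$t\le10^{-5}$, the sum in \eqref{eq:deriv} is at least $\eps\Omega/20$ with
probability at least $1/2$. We will see that the weights $\omega_{ij}$ are
nearly constant on large blocks, to which Lemma~\ref{lem:code} applies.

\emph{Step 1: the total weight.} For fixed $z\in\R^N$, let $\E_z$ refer to the
tilt of $\xi$ by $\Phi(z+s\xi)$. Put $\mu=\nabla\Phi(z+s\xi)\in\Delta$ and
$m(z)=\E_z\langle\mu,\xi\rangle$. We have $\partial_iG=-G\,\E_z\mu_i$ and
$\partial_i^2G=-G\,\E_z[\mu_i\xi_i]/s$. Using $\sum_j\partial_jG=-G$, we get
\begin{equation}\label{eq:row}
\sum_{j:\,j\ne i}\omega_{ij}(z)=\E_z\big[\mu_i(1+\xi_i/s)\big],\qquad
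\sum_{i\ne j}\omega_{ij}(z)=1+\frac{m(z)}s .
\end{equation}
By (G1), $\E_z\xi_i\le0$. So (G2) yields $m(z)\le\E_z\max_i\xi_i\le L$, and
$\omega_{ij}\le\Omega$ on all of $\R^N$. It also yields
$\E_z(\xi_i-x)_+\le e^{-x^2/2}$ for $x\ge0$. Thus, for $A\subset[N]$,
\begin{equation}\label{eq:subset}
\E_z\sum_{i\in A}\mu_i\xi_i\le x\,\E_z\sum_{i\in A}\mu_i+|A|e^{-x^2/2}.
\end{equation}

\emph{Step 2: typical values of $z$.} Let $\bar z$ be the average of the
coordinates of $z$. Without the tilt, the positions of the $n$ largest $\xi_i$
form a uniformly random set, so $\E T_n(z+s\xi)\ge\bar z+0.98sL$ by
\eqref{eq:top}. By (G4), the tilt changes this expectation by at most
$s^2/\sqrt n\le\sigma$. Since
$\langle\mu,z+s\xi\rangle\ge\Phi(z+s\xi)\ge T_n(z+s\xi)-\sigma$, we get
\[
s\,m(z)\ge0.98sL-2\sigma-\E_z\big[\langle\mu,z\rangle-\bar z\big].
\]
Let $\nu=\tE\mu$. By (G1), $\tE g=up_\nu$. Up to a term independent of $i$,
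\begin{equation}\label{eq:center}
z_i=\tfrac{u^2}2|p_i-p_\nu|^2-u\langle g-\tE g,p_i\rangle.
\end{equation}
Hence (G2), \eqref{eq:var} and $\var_{[N]}(\p)\ge1$ give
\[
\tE\big[\langle\mu,z\rangle-\bar z\big]\le u\,w(\p)+\tfrac{u^2}2(\crad(\p)^2-1)
\le(2\sqrt t+3t)\sigma L.
\]
It follows that $\tE m(z)\ge0.96L$. As $m\le L$, we have $m(z)\ge0.9L$ with
probability at least $0.6$. By \eqref{eq:width}, $\diam(\p)\le6L$, so
\eqref{eq:center} and (G2) also give
$\tE(\max_iz_i-\min_iz_i)\le4\sigma L+18\sigma^2L^2$. Thus, with probability at
least $1/2$,
\begin{equation}\label{eq:good}
m(z)\ge0.9L\qquad\text{and}\qquad
\max_iz_i-\min_iz_i\le180\sigma(1+\sigma)L^2.
\end{equation}
Fix such a $z$.

\emph{Step 3: large classes carry half of the weight.} Divide $\R$ into
intervals of length $\beta=\min\{1,\sigma\}/L^2$, and partition $[N]$ into
classes according to the interval containing $z_i$. By \eqref{eq:good}, there
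are at most $C(1+\sigma)^2L^4\le N^{0.03}$ classes. Call a class \emph{large} if
it has at least $N^{0.01}$ elements. Let $A$ be the union of the other classes,
so that $|A|\le N^{0.04}$, and let $\alpha=\E_z\sum_{i\in A}\mu_i$. Apply
\eqref{eq:subset} to $A$ with $x=L/5$, and to its complement with $x=L$:
\[
0.9L\le m(z)\le\alpha L/5+(1-\alpha)L+2.
\]
Hence $\alpha\le1/7$. By \eqref{eq:row} and \eqref{eq:subset}, the rows indexed
by $A$ have total weight at most $\alpha+(\alpha L/5+1)/s\le\Omega/7$. Therefore
\begin{equation}\label{eq:half}
\sum_{i,j\notin A,\ i\ne j}\omega_{ij}(z)\ge0.9\Omega-2\Omega/7\ge\Omega/2.
\end{equation}

\emph{Step 4: the weights on a pair of classes are comparable.} The function
$\partial_i\partial_jG$ is the convolution of a non-negative measure with a
Gaussian density, so $e^{|y|^2/(2s^2)}\partial_i\partial_jG(y)$ is log-convex in
$y$. Moreover, $\log G$ is $1$-Lipschitz. Suppose that $|z'-z|\le2\beta$, and
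write $z'=(1-\theta)z+\theta z''$ with $\theta=L^{-2}$. Then
\begin{equation}\label{eq:harnack}
\omega_{ij}(z')\le e^{2\beta^2/(\theta s^2)+4\beta}\,
\omega_{ij}(z)^{1-\theta}\omega_{ij}(z'')^\theta
\le2\,\omega_{ij}(z)^{1-\theta}\Omega^\theta
\le15\big(\omega_{ij}(z)+N^{-4}\Omega\big),
\end{equation}
where the last step uses $N^{4\theta}=e^2$.

Let $I,I'$ be large classes, possibly equal, and let $P$ be the set of pairs
$(i,j)\in I\times I'$ with $i\ne j$. Any pair in $P$ is mapped to any other by a
permutation that preserves the classes and moves at most four indices. Such a
permutation moves $z$ by at most $2\beta$. By the symmetry of $G$ and
\eqref{eq:harnack},
\[
\min_P\omega_{ij}(z)\ge\tfrac1{15}\max_P\omega_{ij}(z)-N^{-4}\Omega.
\]
By \eqref{eq:var} and Lemma~\ref{lem:code}, the average of $|p_i-p_j|^2$ over
$I\times I'$, and hence over $P$, is at least
$\var_I(\p)+\var_{I'}(\p)\ge2+2\eps$. Summing over $I,I'$ and using
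\eqref{eq:half}, we conclude that
\[
\sum_{i\ne j}\big(|p_i-p_j|^2-2\big)\omega_{ij}(z)
\ge2\eps\Big(\frac\Omega{30}-\frac\Omega{N^2}\Big)\ge\frac{\eps\Omega}{20}.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}}

Put $K=\B[\p,r]$, $K'=\B[\q,r]$ and $R=\crad(\p)$, and suppose that
$V_k(K)>V_k(K')$. Then $r>R$, and $R^2\ge1+\eps$ by Lemma~\ref{lem:code}. Let
\[
a:=\sqrt{r^2-1},\qquad c_d:=\E|g|\in[0.9\sqrt d,\sqrt d].
\]
Recall that $v_1(K)=\E h_K(g)/c_d$, where $h_K$ is the support function.

We first bound the radial function of $K'$, as in \cite{Schr}. Place the
circumcenter of $\q$ at $o$, so that $|q_i|\le1$ by \eqref{eq:unif}. For a unit
vector $u$ let $h(u)=\max_i\langle-u,q_i\rangle\ge0$. Then
$|su-q_i|^2\le(s+h(u))^2+1$ for $s\ge0$, so the radial function is at least
$a-h(u)$. Its mean is at most $v_d(K')$. With \eqref{eq:width} and
\eqref{eq:var}, this gives
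\begin{equation}\label{eq:chain}
a-\frac L{c_d}\le v_d(K')\le v_k(K')<v_1(K)\le\sqrt{r^2-R^2}
\le a-\frac{R^2-1}{2a}.
\end{equation}
Consequently,
\begin{equation}\label{eq:apriori}
R^2-1\le2aL/c_d,\qquad a\ge1/L,\qquad w(\p)\le2L.
\end{equation}
The first inequality is immediate, and the second follows from it because
$\eps c_d\ge2$. If $aL\le c_d$, then $R^2\le3$, and the third follows from
\eqref{eq:width}. If $aL>c_d$, we use
$h_K(u)\le r+\min_i\langle u,p_i\rangle$. This gives $v_1(K)\le r-w(\p)/c_d$,
and so $w(\p)\le L+c_d(r-a)\le L+c_d/(2a)\le2L$.

\medskip
\emph{Case 1: $L>d^{1/5}$.} Let $M=d^4\le n$. Apply
Proposition~\ref{prop:gain}(b) to $\Phi=T_M$, divide by $\sigma$, and let
$\sigma\to0$. By \eqref{eq:top},
\[
\E T_M\big((-\langle g,p_i\rangle)_i\big)\ge\E T_M(\xi)+c\eps L
\ge L-\frac{C\log d}L+c\eps L\ge L,
\]
since $\eps L^2\ge cd^{0.1}/\sqrt{\log d}$. For a unit vector $u$, use
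\eqref{eq:var} with $\mu$ uniform on the $M$ indices with the smallest
$\langle u,p_i\rangle$. By Lemma~\ref{lem:code}, $\var_\mu(\p)\ge1$, so
$h_K(u)\le a-T_M((-\langle u,p_i\rangle)_i)$. Hence $v_1(K)\le a-L/c_d$,
contradicting \eqref{eq:chain}.

\medskip
\emph{Case 2: $L\le d^{1/5}$.} Now $L/c_d\le aL^2/c_d\le a/2$, so all terms of
\eqref{eq:chain} lie in $[a/2,a]$. In particular,
\[
\frac R{r-R}\le\frac{2rR}{r^2-R^2}\le\frac{8rR}{a^2}\le\frac{CL}a .
\]
In the last step we used $rR\le2$ and $1/a\le L$ if $a\le1$, and $r\le2a$ and
$R\le6L$ if $a>1$. Lemma~\ref{lem:extract} provides $\delta\ge0$ with
\begin{equation}\label{eq:parvol}
\log\frac{V_d(K'+\delta B)}{V_d(K+\delta B)}\le\frac{CL}{a+\delta}\le Cd^{2/5}.
\end{equation}
Define $\sigma$ by $V_d(\sigma(K'+\delta B))=V_d(\sqrt dB)$. The
Brunn--Minkowski inequality gives $v_d(K'+\delta B)\ge a/2+\delta$, while
$v_d(K+\delta B)\le v_1(K)+\delta\le a+\delta$. So, by \eqref{eq:parvol},
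\begin{equation}\label{eq:sigma}
\frac{\sqrt d}{2(a+\delta)}\le\sigma\le\frac{2\sqrt d}{a+\delta}\le2d^{0.7}.
\end{equation}

Put $\kappa=\sigma^2\delta$, and note that
$\kappa/a\le2\sqrt dL\sigma\le n\sigma$. If $\delta>0$, let $\Phi_1,\Phi_2$ be
given by \eqref{eq:phif} with
\[
f_1(t)=\frac{a\,t_+^2}{2\kappa},\qquad f_2(t)=f_1(t)+\frac{t_+^3}{\kappa^2}.
\]
If $\delta=0$, let $\Phi_1=\Phi_2=T_1$. We claim that
\begin{equation}\label{eq:sandwich}
T_n(z)-\sigma\le\Phi_1(z)\le
\max_{\mu\in\Delta}\Big(\langle\mu,z\rangle-\kappa\big(\sqrt{a^2+|\mu|^2}-a\big)\Big)
\le\Phi_2(z)
\end{equation}
and
\begin{equation}\label{eq:cubic}
\Psi_{\Phi_2}(\sigma\e)\le\Psi_{\Phi_1}(\sigma\e)+5\sigma L/\sqrt d.
\end{equation}
Both claims are trivial for $\delta=0$, so let $\delta>0$.

By duality,
$\Phi_1(z)=\max_{\mu\in\Delta}(\langle\mu,z\rangle-\kappa|\mu|^2/(2a))$. The
maximum is attained at
\begin{equation}\label{eq:mu}
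\mu=\nabla\Phi_1(z),\qquad\mu_i=a(z_i-\tau)_+/\kappa,
\end{equation}
where $\tau=\tau(z)$ is the minimizer in \eqref{eq:phif}. This formula for
$\Phi_1$ gives the first two inequalities in \eqref{eq:sandwich}. For the third,
take any $\mu\in\Delta$ and put $y_i=\sqrt{a^2+\mu_i}-a$. By concavity,
$\sqrt{a^2+|\mu|^2}-a\ge\sum_i\mu_iy_i$. For every real $t$,
\[
\mu_i(t-\kappa y_i)=(2ay_i+y_i^2)(t-\kappa y_i)\le f_2(t).
\]
Putting $t=z_i-\tau'$, summing over $i$ and minimizing over $\tau'$ proves
\eqref{eq:sandwich}.

To prove \eqref{eq:cubic}, let $\E_1$ refer to the tilt of $\xi$ by
$\Phi_1(\sigma\xi)$, and take $\mu,\tau$ from \eqref{eq:mu} at $z=\sigma\xi$. By
Jensen's inequality, and using the same $\tau$ in the definition of $\Phi_2$,
\[
\Psi_{\Phi_2}(\sigma\e)-\Psi_{\Phi_1}(\sigma\e)
\le\E_1(\Phi_2-\Phi_1)(\sigma\xi)\le\frac\kappa{a^3}\E_1\sum_i\mu_i^3.
\]
As $\tau$ is non-decreasing in $\xi_i$, we have
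$\partial\mu_i/\partial\xi_i\le\sigma a/\kappa$. So (G1) gives
$\E_1\sum_i(\xi_i+\sigma\mu_i)\mu_i^2\le2\sigma a/\kappa$. Since
$\sigma\xi_i=\tau+\kappa\mu_i/a$ whenever $\mu_i>0$, it follows that
\[
\frac{\sigma^2(a+\delta)}a\,\E_1\sum_i\mu_i^3\le\frac{2a}\delta+\E_1(-\tau)_+.
\]
From $\sum_i\mu_i=1$ we get
$\tau\ge\sigma T_n(\xi)-\kappa/(an)\ge\sigma(T_n(\xi)-1)$. By \eqref{eq:top},
(G4) and (G3), $T_n(\xi)$ has mean at least $1$ and variance at most $1/n$ under
the tilt. Thus $\E_1(-\tau)_+\le\sigma/\sqrt n$, and
\[
\frac\kappa{a^3}\E_1\sum_i\mu_i^3\le\frac2{a(a+\delta)}+\frac\sigma{a^2\sqrt n}
\le\frac{5\sigma L}{\sqrt d}
\]
by \eqref{eq:apriori}, \eqref{eq:sigma} and $n\ge d^2$. This proves
\eqref{eq:cubic}.

We can now finish the proof. Define $b$ by
$d/2+b=\sigma^2(r^2+\delta^2+2a\delta)/2$. Lemma~\ref{lem:par}, \eqref{eq:unif}
and \eqref{eq:sandwich} show that
\[
\sigma(K+\delta B)\subset D_{\Phi_1}(\sigma\p,b),\qquad
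D_{\Phi_2}(\sigma\q,b)\subset\sigma(K'+\delta B).
\]
Both $\sigma\p$ and $\sigma\q$ have Gaussian width at most
$\Xi:=2\sigma L\le4d^{0.9}$. Let $\eta=C(\Xi/\sqrt d+\Xi^2\log d/d)$, with $C$
so large that $\eta$ dominates the error in Lemma~\ref{lem:radial} and the term
$CL/(a+\delta)$ in \eqref{eq:parvol}. This is possible by \eqref{eq:sigma}. Then
\[
V_d(D_{\Phi_1}(\sigma\p,b))\ge e^{-\eta}V_d(\sqrt dB),\qquad
V_d(D_{\Phi_2}(\sigma\q,b))\le V_d(\sqrt dB).
\]
Since $3\eta\le\Xi$, Lemma~\ref{lem:radial} applies with $\theta=\pm3\eta$. As
the sets $D_\Phi(\x,b)$ increase with $b$, it yields
\[
\Psi_{\Phi_1}(\sigma\p)-3\eta<b<\Psi_{\Phi_2}(\sigma\q)+3\eta.
\]
By \eqref{eq:apriori}, \eqref{eq:sigma} and \eqref{eq:sandwich}, the hypotheses
of Proposition~\ref{prop:gain}(b) hold for $\Phi_1$. Combining it with part (a)
for $\Phi_2$ and with \eqref{eq:cubic}, we obtain
\[
c\eps(\sigma^2+\sigma L)\le6\eta+\frac{5\sigma L}{\sqrt d}
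\le\frac{C(\sigma^2+\sigma L)}{\sqrt d},
\]
where we used $L^2\log d\le\sqrt d$. Thus $\ell_0\le C$. Since
$\ell_0\ge\lfloor C_0/400\rfloor$, this is a contradiction for large $C_0$.
Theorem~\ref{thm:tech}, and with it Theorem~\ref{thm:main}, is proved.\qed

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

We bend a square out of its plane. Let $e_1,\dots,e_d$ be the standard basis of
$\R^d$, and set
\[
\x(t)=\big(\tfrac12e_1+te_3,\ -\tfrac12e_1+te_3,\
\tfrac12e_2-te_3,\ -\tfrac12e_2-te_3\big),\qquad K_t=\B[\x(t)].
\]
Let $\p=\x(0)$ and $\q(t)=(1+8t^2)^{-1/2}\x(t)$. As $t\ge0$ grows, the four
sides of $\q(t)$ keep their length and the two diagonals shrink. So $\q(t)$ is a
continuous contraction of $\p$. For small $t$, the points of $\x(t)$ lie in
$\frac34B$ and differ from those of $\q(t)$ by $O(t^2)$. Hence
$\B[\q(t)]\subset(1+O(t^2))K_t$. It therefore suffices to find, for each
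$k\le d-2$, a number $\gamma>0$ such that
\begin{equation}\label{eq:linear}
V_k(K_t)\le V_k(K_0)-\gamma t\qquad\text{for all small }t>0.
\end{equation}

Interchanging $e_1$ and $e_2$ maps $K_t$ onto $K_{-t}$. By the Brunn--Minkowski
inequality for intrinsic volumes, $M_t:=\frac12(K_t+K_{-t})$ satisfies
$V_k(K_t)\le V_k(M_t)$. Also $M_t\subset K_0$, since $\x(t)+\x(-t)=2\p$.

Let $U$ be a small open spherical cap around $e_3$, and let
$u=(u_1,u_2,u')\in U$, where $u'\in\R^{d-2}$. Put $\rho=\sqrt3/(2|u'|)$ and
$y=(0,0,\rho u')$. Then $|y-p_i|=1$ for all $i$. The point $y-\rho u$ lies in
the plane of the square and is close to $o$. So it equals $p_\mu$ for some $\mu$
with total mass $1/4$ on the first two points and $3/4$ on the last two. By
\eqref{eq:var}, $\rho^2=1-\var_\mu(\p)$ and $K_0\subset\B[p_\mu,\rho]$. As
$y\in K_0$, we get
\begin{equation}\label{eq:support}
h_{K_0}(u)=\langle u,p_\mu\rangle+\rho=\langle u,y\rangle=\tfrac{\sqrt3}2|u'|.
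\end{equation}
Passing from $\p$ to $\x(t)$ moves the barycenter of $\mu$ by $-te_3/2$ and does
not decrease $\var_\mu$. So \eqref{eq:var} gives
$h_{K_t}(u)\le h_{K_0}(u)-t/4$. Exchanging the masses $1/4$ and $3/4$ gives the
same bound for $K_{-t}$, and hence for $M_t$.

Let $S_{k-1}(K_0,\cdot)$ be the area measure of order $k-1$ of $K_0$. By the
monotonicity of mixed volumes,
\begin{align*}
V(M_t[k],B[d-k])&\le V(M_t,K_0[k-1],B[d-k])
=\frac1d\int h_{M_t}\,dS_{k-1}(K_0,\cdot)\\
&\le V(K_0[k],B[d-k])-\frac t{4d}\,S_{k-1}(K_0,U).
\end{align*}
By \eqref{eq:support}, $h_{K_0}$ is smooth on $U$, and exactly $d-3$ of the
principal radii of curvature are positive there. The density of
$S_{k-1}(K_0,\cdot)$ on $U$ is the normalized elementary symmetric function of
degree $k-1$ of the radii. It is positive because $k-1\le d-3$. This proves
\eqref{eq:linear} and Theorem~\ref{thm:counter}.\qed

\begin{thebibliography}{ABPR26}
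\bibitem[Al85]{Al} R. Alexander, \emph{Lipschitzian mappings and total mean
curvature of polyhedral surfaces I}, Trans. Amer. Math. Soc. 288 (1985).
\bibitem[ABPR26]{ABPR} A. Arman, A. Bondarenko, A. Prymak and D. Radchenko,
\emph{The Kneser--Poulsen conjecture for $d+5$ balls and uniform contractions},
arXiv:2611.41086.
\bibitem[Be18]{Be18} K. Bezdek, \emph{On the intrinsic volumes of intersections
of congruent balls}, arXiv:1810.11886.
\bibitem[Be20]{Be20} K. Bezdek, \emph{On uniform contractions of balls in
Minkowski spaces}, Mathematika 66 (2020).
\bibitem[Be26]{Be26} K. Bezdek, \emph{Notes on uniform contractions of congruent
balls}, arXiv:2602.15352.
\bibitem[BC02]{BC} K. Bezdek and R. Connelly, \emph{Pushing disks apart---the
Kneser--Poulsen conjecture in the plane}, J. Reine Angew. Math. 553 (2002).
\bibitem[BLN24]{BLN} K. Bezdek, Zs. L\'angi and M. Nasz\'odi, \emph{Selected
topics from the theory of intersections of balls}, arXiv:2411.10302.
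\bibitem[BN18]{BN} K. Bezdek and M. Nasz\'odi, \emph{The Kneser--Poulsen
conjecture for special contractions}, Discrete Comput. Geom. 60 (2018);
arXiv:1701.05074.
\bibitem[BL76]{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976).
\bibitem[Cs98]{Cs} B. Csik\'os, \emph{On the volume of the union of balls},
Discrete Comput. Geom. 20 (1998).
\bibitem[Ha04]{Ha} G. Harg\'e, \emph{A convex/log-concave correlation inequality
for Gaussian measure and an application to abstract Wiener spaces}, Probab.
Theory Related Fields 130 (2004).
\bibitem[KL78]{KL} G. A. Kabatiansky and V. I. Levenshtein, \emph{Bounds for
packings on a sphere and in space}, Problems Inform. Transmission 14 (1978).
\bibitem[Ka86]{Ka} J.-P. Kahane, \emph{Une in\'egalit\'e du type de Slepian et
Gordon sur les processus gaussiens}, Israel J. Math. 55 (1986).
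\bibitem[LL23]{LL} N. Linial and E. Loyfer, \emph{An elementary proof of the
first LP bound on the rate of binary codes}, preprint, 2023.
\bibitem[Mo23]{Mo} J. Mourtada, \emph{Universal coding, intrinsic volumes, and
metric complexity}, arXiv:2303.07279.
\bibitem[Sc14]{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski
theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem[Sc88]{Schr} O. Schramm, \emph{On the volume of sets having constant
width}, Israel J. Math. 63 (1988).
\bibitem[St86]{St} C. Stein, \emph{Approximate computation of expectations},
Institute of Mathematical Statistics, 1986.
\bibitem[To78]{To} D. M. Topkis, \emph{Minimizing a submodular function on a
lattice}, Oper. Res. 26 (1978).
\bibitem[We74]{We} L. R. Welch, \emph{Lower bounds on the maximum cross
correlation of signals}, IEEE Trans. Inform. Theory 20 (1974).
\bibitem[WP26]{WP} P. Wu and Q. Peng, \emph{The Kneser--Poulsen volume
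inequalities for $d+4$ balls}, arXiv:2612.00056.
\end{thebibliography}
\end{document}
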